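\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Exact enumeration of the semiclassical diagrams\\ of quantum chaotic transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transport moments of a chaotic cavity with broken time-reversal symmetry were
expressed in \cite{source} through the number $\Xi$ of certain factorizations of a long
cycle, and the determination of $\Xi$ was left open. Later work evaluated the signed sums
in which this number occurs. Here we find the number itself, for every permutation of the
channels and every list of encounter sizes, and we solve the same problem for systems with
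time-reversal symmetry. The answer is a finite sum of integrals whose dimensions do not
depend on the order of perturbation theory. For broken symmetry they reduce to explicit
determinants, from which the conjecture of \cite{source} follows. We also obtain, in both
symmetry classes, the asymptotic number of diagrams at large order.
\end{abstract}

\section{Introduction}

Transport through a ballistic cavity with chaotic classical dynamics has universal
statistics, described by random matrix theory (RMT). Let the two leads carry $N_1$ and
$N_2$ channels, let $N=N_1+N_2$, and let $\mathbf t$ be the transmission matrix. In the
semiclassical approximation, the average moments
$\mathcal M_m=\langle{\rm Tr}(\mathbf t^\dag\mathbf t)^m\rangle$ are sums over diagrams
whose vertices are close encounters between trajectories \cite{RS,MHBH}.

For broken time-reversal symmetry, Novaes \cite{source} reduced all these sums to the
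number $\Xi$ of factorizations of a long cycle that obey certain restrictions. He left the
computation of $\Xi$ open, and conjectured that an alternating sum of its values counts
primitive factorizations.

Agreement between semiclassics and RMT is now established in both symmetry classes, by two
methods that avoid counting diagrams. Berkolaiko and Kuipers \cite{BK1} cancel the diagrams
in pairs. Novaes \cite{model,maps} generates them from a matrix integral whose dimension is
sent to zero (see \cite{review} for a recent survey). With other vertex weights, this
integral gives sums of skew characters over partitions that grow with the order of the
diagram. The skew Jack characters that appear with time-reversal symmetry were identified
in \cite{energy} as the main obstacle to explicit results.

Less is known about the diagrams themselves. They have been generated for the first few
orders in $1/N$ \cite{BK2}. For $m=1$ their numbers obey recurrences
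\cite{MHBH,MHBHA,KV}, and for $m=1$ with broken symmetry they are given by a classical
integral of Boccara \cite{Boccara}. We know of no comparable formula for general $m$, or
with time-reversal symmetry. The present work provides one, valid in both classes, and uses
it to find how the number of diagrams grows.

Section 2 fixes notation and states the results. Section 3 relates our definition of a
diagram to the factorization problem of \cite{source}. Section 4 contains the proofs. In
Section 5 we recover Boccara's formula, the conjecture of \cite{source} and the RMT moments.
Section 6 is a brief conclusion.

\section{Combinatorial preliminaries and three theorems}

For a partition $\mu$ with $v_j$ parts equal to $j$, let $\ell(\mu)$ be its length,
$z_\mu=\prod_jj^{v_j}v_j!$, and $p_\mu=\prod_ip_{\mu_i}$ the power sum symmetric function.
Let $J_\lambda$ be the Jack polynomial with parameter $\alpha>0$, normalized so that the
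coefficient of $p_1^{|\lambda|}$ is $1$. Its coefficients are polynomials in $\alpha$. The
value $\alpha=1$ will correspond to broken time-reversal symmetry and $\alpha=2$ to intact
symmetry. For $\omega\vdash m$ define $\varphi_\lambda(\omega)$ by
\be\label{phi} p_\omega=\sum_{\lambda\vdash m}\varphi_\lambda(\omega)J_\lambda. \ee
When $\alpha=1$ we have $J_\lambda=m!\,s_\lambda/\dim\lambda$ and
$\varphi_\lambda=\chi_\lambda\dim\lambda/m!$, where $s_\lambda$ is a Schur function and
$\chi_\lambda$ is an irreducible character.

The content of the box in row $i$ and column $j$ is $c=\alpha(j-1)-(i-1)$. We put
$[M]_\lambda=\prod(M+c)$, the product running over the boxes of $\lambda$. We denote by
$D=D(\lambda)$ the number of boxes of $\lambda$ with zero content, and by $\kappa_\lambda$
the product of its nonzero contents.

Symmetric functions will be evaluated at two sets of variables, $x_1,\dots,x_K$ and
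$y_1,\dots,y_L$, through the deformed power sums
\be\label{deformed} p_k=\sum_{i=1}^Kx_i^k-\alpha\sum_{j=1}^L(-y_j)^k. \ee
On the domain $0<x_1<\dots<x_K$, $0<y_1<\dots<y_L$ we use the measure
\be\label{Omega}
d\Omega_{K,L}=\frac{\prod_{i<j}|x_i-x_j|^{2/\alpha}\prod_{i<j}|y_i-y_j|^{2\alpha}}
{\prod_{i,j}(x_i+y_j)^2}\;e^{-p_1/\alpha}\prod_ix_i^{1/\alpha-1}dx_i\prod_jy_j^{\alpha-1}dy_j.
\ee

Let $\fa,\fb$ be perfect matchings of the symbols $1,\bar1,\dots,m,\bar m$. Their union
consists of cycles, whose half-lengths form a partition of $m$ called the \emph{type} of
the pair. When $\alpha=1$, we only allow matchings that pair barred with unbarred symbols.

We need four known facts.
\begin{itemize}
\item[(F1)] At $M$ ordinary variables equal to $1$, $J_\lambda=[M]_\lambda$. For any
symmetric function $f$, the product $J_\lambda f$ is a combination of the $J_\nu$ with
$\nu\supseteq\lambda$ \cite[VI.10]{Mac}.
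\item[(F2)] Under (\ref{deformed}), $J_\lambda$ vanishes identically if $\lambda$ contains
the box $(K+1,L+1)$ \cite{SV}.
\item[(F3)] The average of $J_\nu$ with respect to $\Omega_{K,0}$ is $[K]_\nu^2$. This is
the Laguerre limit of the Kadell--Kaneko integral \cite{Kadell}.
\item[(F4)] For $\alpha\in\{1,2\}$, the matrices indexed by matchings whose $(\fa,\fb)$
entry depends only on the type $\omega$ form a commutative algebra. Its primitive
idempotents are $\Pi_\lambda(\fa,\fb)=\varphi_\lambda(\omega)$ \cite[I.7, VII.2]{Mac}.
\end{itemize}

We now define the numbers to be computed. Throughout,
\[ n=|\mu|,\qquad V=\ell(\mu),\qquad d=n-V,\qquad E=m+n,\qquad m\ge1. \]
Fix a permutation $P_\mu$ that fixes $1,\dots,m$ and has cycle type $\mu$ on
$m+1,\dots,E$. The symbols $j,\bar j$ are called \emph{endpoints} if $j\le m$ and
\emph{ports} if $m<j\le E$. For $j>m$, the pair $\{j,\bar j\}$ is a $\gamma$-passage and
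the pair $\{P_\mu(j),\bar j\}$ is a $\sigma$-passage.

A \emph{wiring} is a perfect matching of all $2E$ symbols (pairing barred with unbarred
ones if $\alpha=1$), and its pairs are \emph{links}. The links and the $\gamma$-passages
form $m$ paths, which induce a matching $\fa$ of the endpoints, and possibly some closed
loops. In the same way, the $\sigma$-passages give a matching $\fb$ and possibly other
closed loops.

\medskip\noindent{\bf Definition:} {\em Let $\alpha\in\{1,2\}$ and fix a pair $(\fa,\fb)$
of type $\omega\vdash m$. We denote by $\xi_\alpha(\mu;\omega)$ the number of wirings that
induce $(\fa,\fb)$ and have no closed loop of either kind, divided by $\alpha^Vz_\mu$.}
\medskip

Two pairs of the same type differ by a relabeling of the endpoints, so the choice of pair
is immaterial. As explained in Section 3, $\xi_\alpha(\mu;\omega)$ counts the semiclassical
diagrams with encounters of sizes $\mu_1,\dots,\mu_V$.

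\begin{theorem}\label{T1}
For $\alpha\in\{1,2\}$ and all $\mu$ and $\omega\vdash m$,
\be\label{main}
\xi_\alpha(\mu;\omega)=\frac1{\alpha^Vz_\mu}\sum_{\lambda\vdash m}
\frac{\varphi_\lambda(\omega)}{\alpha^{2D}\kappa_\lambda^2}
\int J_\lambda\;p_{\mu_1}\cdots p_{\mu_V}\;d\Omega_{\alpha D,D},\qquad D=D(\lambda).
\ee
All the integrals converge absolutely.
\end{theorem}

Only Jack polynomials of degree $m$ occur, and each encounter contributes one factor
(\ref{deformed}) to the integrand. The dimension $(\alpha+1)D$ is at most
$(\alpha+1)\sqrt m$, whatever the size of $\mu$. For instance, with time-reversal symmetry
and $m\le5$, all the integrals are threefold.

For $\alpha=1$ the integrals can be carried out. Write
$\lambda=(a_1,\dots,a_D\,|\,b_1,\dots,b_D)$ in Frobenius notation, so that
$a_i=\lambda_i-i$ and $b_i=\lambda'_i-i$.

\begin{theorem}\label{T2}
Let $g_1,g_2,\dots$ be formal weights, $g_\mu=\prod_ig_{\mu_i}$ and
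$H(x)=\exp\sum_qg_qx^q/q$. Write $H(x)=\sum_kh_kx^k$ and $1/H(-y)=\sum_le_ly^l$. Then
\be\label{det}
\sum_\mu\xi_1(\mu;\omega)g_\mu=\sum_{\lambda\vdash m}\chi_\lambda(\omega)
\det\big(F_{a_ib_j}\big)_{i,j=1}^D,\qquad
F_{ab}=\sum_{k,l\ge0}\frac{(a+k)!\,(b+l)!}{a!^2\,b!^2}\,\frac{h_ke_l}{a+b+k+l+1}.
\ee
In particular, if $\pi$ has cycle type $\omega$, the number $\Xi(m,E,V;\pi)$ of
\cite{source} is the coefficient of $z^{E-m}t^V$ in (\ref{det}) when
\be\label{derange} h_k=\frac{z^k}{k!}\,\delta_k(t),\qquad e_l=\frac{(-z)^l}{l!}\,\delta_l(-t). \ee
Here $\delta_k(t)$ is the polynomial that counts the permutations of $k$ symbols without
fixed points by their number of cycles.
\end{theorem}

Physical encounters have size at least $2$. A diagram then contributes at order
$N^{-m-d}$, and we can count the diagrams of high order.

\begin{theorem}\label{T3}
Fix $\alpha\in\{1,2\}$ and $\omega\vdash m$. If $\alpha=1$, assume that
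$d\equiv m-\ell(\omega)\pmod2$, since otherwise there are no diagrams. Uniformly over the
partitions $\mu$ without parts equal to $1$,
\be\label{asy}
\xi_\alpha(\mu;\omega)=\frac{2\,\Gamma(1/\alpha)\,\alpha^{d-m-1}}{(m-1)!^2}\,
\frac{n!}{z_\mu}\,n^{m-1-1/\alpha}\,\big(1+O(1/n)\big).
\ee
With $\zeta=1-\ln2$, the sum of $\xi_\alpha(\mu;\omega)$ over all such $\mu$ with a given
$d$ is asymptotic, as $d\to\infty$, to
\be\label{total}
\frac{2\,\Gamma(1/\alpha)}{\alpha^{m+1}(m-1)!^2}\Big(\frac d{2\zeta}\Big)^{m-1-1/\alpha}
\frac{d!}{\sqrt{8\pi\zeta d}}\Big(\frac\alpha\zeta\Big)^d .
\ee
\end{theorem}

Thus all admissible $\omega$ are asymptotically equally frequent, whatever the encounter
sizes. Moreover, the sum over diagrams is not absolutely convergent for any $N$.

\section{Semiclassical diagrams and factorizations}

A diagram describes two sets of $m$ trajectories, $\gamma$ and $\sigma$, which coincide
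along links and are connected differently inside encounters. In an encounter of size $q$,
the $\gamma$ trajectories run straight through $q$ stretches, while the $\sigma$
trajectories shift cyclically from each stretch to a neighboring one. These are our two
kinds of passages. Closed loops would be periodic orbits and are excluded. Links joining
two barred or two unbarred symbols allow the direction of motion to be reversed, which
requires time-reversal symmetry. We take as given the usual rules \cite{MHBH,BK1}: a link
has weight $1/N$ and an encounter has weight $-N$.

The relabelings of the ports that preserve both kinds of passages (and the bars, if
$\alpha=1$) form a group of order $\alpha^Vz_\mu$. It acts freely on wirings without closed
loops, because every port lies on a path that starts at a labeled endpoint. Hence
$\xi_\alpha$ is the number of diagrams with labeled endpoints and unlabeled encounters.

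We recall the problem posed in \cite{source}, multiplying permutations from left to right.
The restriction of a permutation to a set is obtained by erasing all other symbols from its
cycles. The number $\Xi(m,E,V;\pi)$ counts the factorizations $(12\cdots E)=QP$ such that:
\begin{itemize}
\item[i)] the cycle $P_1$ of $P$ that contains $1$ is increasing and has length $m$;
\item[ii)] $P$ has $V$ further cycles, none of length one;
\item[iii)] every cycle of $Q$ meets $P_1$;
\item[iv)] the restriction of $Q$ to the elements of $P_1$, renamed $1,\dots,m$ in
increasing order, is $\pi$.
\end{itemize}

\begin{proposition}\label{P1}
If $\pi$ has cycle type $\omega$, then $\Xi(m,E,V;\pi)$ is the sum of $\xi_1(\mu;\omega)$
over the partitions $\mu\vdash E-m$ with $V$ parts, none equal to $1$.
\end{proposition}

\begin{proof}
Take $\fa=\{\{j,\bar j\}\}$ and $\fb=\{\{\pi(j),\bar j\}\}$, a pair of type $\omega$. For
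$\alpha=1$, a wiring is a permutation $U$, with links $\{\bar j,U(j)\}$. The
$\gamma$-paths follow the cycles of $U$, and the $\sigma$-paths follow those of
$Q=UP_\mu^{-1}$. The wiring is therefore counted by $\xi_1$ exactly when each cycle of $U$
contains one element of $\{1,\dots,m\}$, each cycle of $Q$ meets this set, and $Q$
restricts to $\pi$.

Let $c_m=(12\cdots m)$. The condition on $U$ says that $Uc_m=Q\cdot P_\mu c_m$ is a long
cycle that visits $1,\dots,m$ in this order. Renaming the symbols along this cycle,
starting from $1$, gives a factorization with properties i)--iv). Conversely, take such a
factorization in which the further cycles of $P$ have type $\mu$. There are $z_\mu$ ways to
rename the symbols so that $P$ becomes $P_\mu c_m$ and $1$ is unchanged. They give distinct
wirings, because the long cycle determines the renaming.
\end{proof}

In particular, $\Xi$ depends only on the cycle type of $\pi$, a property that was supported
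numerically and then assumed in \cite{source}. Also, since $U$ has $m$ cycles and $Q$ has
$\ell(\omega)$, taking signs in $U=QP_\mu$ gives the parity condition of Theorem \ref{T3}.

\section{Our approach}

We first write $\xi_\alpha$ as the value at $M=0$ of a ratio of matrix averages in
dimension $M$. We then realize these averages, for non-integer $M$, as integrals over a gas
of total charge $M$. Finally we make the gas neutral by varying $\alpha$.

\subsection{Removing closed loops}

For any $\alpha>0$ and any number $M$, define a linear functional on symmetric functions by
$\langle J_\nu\rangle_M=[M]_\nu^2$. If $J_\lambda f=\sum_\nu r_\nu J_\nu$, then (F1) shows
that
\be\label{R}
R_\lambda(f;M):=\frac{\langle J_\lambda f\rangle_M}{[M]_\lambda^2}
=\sum_{\nu\supseteq\lambda}r_\nu\prod_{\text{boxes of }\nu/\lambda}(M+c)^2 .
\ee
This is a polynomial in $M$ whose coefficients are continuous in $\alpha>0$.

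The next statement is essentially the matrix model of \cite{model,energy}; see also
\cite{HSS}. We prove it in the form that we need.

\begin{proposition}\label{P2}
For $\alpha\in\{1,2\}$,
\[ \alpha^Vz_\mu\,\xi_\alpha(\mu;\omega)=\sum_{\lambda\vdash m}\varphi_\lambda(\omega)R_\lambda(p_\mu;0). \]
\end{proposition}

\begin{proof}
Let $W(\fa,\fb)$ be the sum, over all wirings that induce $(\fa,\fb)$, of $M$ raised to the
total number of closed loops. It depends only on the type, so $W=\sum W_\lambda\Pi_\lambda$
by (F4), with $W_\lambda$ polynomial in $M$. Let $G(\fa,\fb)=M^{\ell(\omega)}$, where
$\omega$ is the type of $(\fa,\fb)$. By (\ref{phi}) and (F1),
$G=\sum[M]_\lambda\Pi_\lambda$.

For a positive integer $M$, let $Z$ be an $M\times M$ matrix of independent standard
Gaussians, complex if $\alpha=1$ and real if $\alpha=2$, and put $X=ZZ^\dag$. Take a pair
$(\fa',\fb')$ of type $\omega$. Attach an entry of $Z$ to each unbarred symbol and an entry
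of $\bar Z$ to each barred one. Contract the row indices along $\fa'$ and the
$\gamma$-passages, and the column indices along $\fb'$ and the $\sigma$-passages. The
result is $p_\omega(X)p_\mu(X)$.

Wick's rule writes the expectation as a sum over wirings, with a factor $M$ for each cycle
of indices. These cycles are the closed loops and the cycles of $\fa'\cup\fa$ and of
$\fb\cup\fb'$. Thus $\mathbb E\,p_\omega(X)p_\mu(X)=(GWG)(\fa',\fb')$. Comparing
coefficients of $\Pi_\lambda$,
\[ \mathbb E\,J_\lambda(X)p_\mu(X)=[M]_\lambda^2\,W_\lambda . \]
When $\mu$ is empty, $W$ is the identity matrix, and we learn that
$\mathbb E f(X)=\langle f\rangle_M$ for every $f$. For general $\mu$ it follows that
$W_\lambda=R_\lambda(p_\mu;M)$ for all large integers $M$, hence identically. Setting $M=0$
removes the wirings that have closed loops.
\end{proof}

\subsection{A gas with two kinds of charge}

In this subsection $\alpha>0$ is arbitrary. Place a charge $\eta=1$ at each point $x_i$ and
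a charge $\eta=-\alpha$ at each point $-y_j$. Call the positions $w_1,\dots,w_r$, where
$r=K+L$. Then $p_k=\sum_a\eta_aw_a^k$, the total charge is $M=p_0=K-\alpha L$, and
\be\label{gas}
d\Omega_{K,L}=\varrho\prod_a\frac{dw_a}{|w_a|},\qquad
\varrho=e^{-p_1/\alpha}\prod_{a<b}|w_a-w_b|^{2\eta_a\eta_b/\alpha}\prod_a|w_a|^{\eta_a^2/\alpha}.
\ee
This is a two-component gas of the kind studied by Dotsenko and Fateev \cite{DF}.

Divide the domain into \emph{sectors}, according to how the $x$'s and $y$'s interlace. In a
sector, number the particles so that their moduli $u_a=|w_a|$ increase. Put
\[ \tau_k=u_k/u_{k+1}\in(0,1)\quad(k<r),\qquad \tau_r=u_r,\qquad \Theta_k=\eta_1+\dots+\eta_k . \]
Extract the larger modulus from each factor $|w_a-w_b|$. The total power of $u_b$ in
$\varrho$ becomes $(\Theta_b^2-\Theta_{b-1}^2)/\alpha$. Since $u_b=\tau_b\cdots\tau_r$, we
obtain
\be\label{sector}
d\Omega_{K,L}=e^{-p_1/\alpha}B(\tau)\prod_{k=1}^r\tau_k^{\Theta_k^2/\alpha-1}d\tau_k,\qquad
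B(\tau)=\prod_{a<b}(1\mp\tau_a\cdots\tau_{b-1})^{2\eta_a\eta_b/\alpha}.
\ee
The upper sign applies to like charges, for which the exponent is positive. The lower sign
applies to unlike charges, for which the exponent is $-2$. Hence $0\le B\le1$, and $B$ is
jointly continuous in $\alpha$ and in $(\tau_1,\dots,\tau_{r-1})\in[0,1]^{r-1}$. Note also
that $p_1\ge\min(1,\alpha)\tau_r$.

\begin{proposition}\label{P3}
If $\alpha$ is irrational, then $\Omega_{K,L}$ has finite mass $|\Omega_{K,L}|$, and for
every symmetric function $f$,
\[ \int f\,d\Omega_{K,L}=|\Omega_{K,L}|\,\langle f\rangle_{K-\alpha L}. \]
\end{proposition}

\begin{proof}
No $\Theta_k$ vanishes, so every polynomial is integrable by (\ref{sector}). By symmetry we
may drop the ordering of the $x$'s and of the $y$'s. In the coordinates $s_a=\ln|w_a|$,
which range over $\mathbb R^r$, consider the vector field with components $w_a^kf\varrho$,
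where $k\ge0$. It is locally of class $W^{1,1}$, because like charges repel with a positive
exponent and unlike charges never meet. To compute its divergence, use
\[
2\sum_{a<b}\eta_a\eta_b\frac{w_a^{k+1}-w_b^{k+1}}{w_a-w_b}
=\sum_{j=0}^kp_jp_{k-j}-(k+1)\sum_a\eta_a^2w_a^k
\]
and the identity $\alpha-\eta^2=(\alpha-1)\eta$, which holds for both charges. The
divergence is $\varrho/\alpha$ times
\be\label{loop}
\Big(\sum_{j=0}^kp_jp_{k-j}+k(\alpha-1)p_k-p_{k+1}\Big)f
+\alpha\sum_{l\ge1}l\,p_{l+k}\frac{\partial f}{\partial p_l}.
\ee
Both the field and its divergence are integrable. Inserting a smooth cutoff of radius $T$,
whose gradient is $O(1/T)$, and letting $T\to\infty$, we see that (\ref{loop}) has average
zero.

This expresses the average of $p_{k+1}f$ through averages of lower degree, with
coefficients that depend on $K,L$ only through $p_0=M$. By induction on the degree, the
average of any $f$ is the value at $M$ of a polynomial determined by $f$ and $\alpha$. For
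$f=J_\nu$, this polynomial equals $[M]_\nu^2$ at every positive integer, by (F3). It
therefore equals $[M]_\nu^2$ everywhere.
\end{proof}

\subsection{The neutral limit}

For $\alpha\in\{1,2\}$ the gas $\Omega_{\alpha D,D}$ is neutral, and its mass is infinite.
We show that the factor $J_\lambda$ removes the divergence, and we evaluate the resulting
integral.

\begin{proposition}\label{P4}
Let $\alpha\in\{1,2\}$, $\lambda\vdash m$ and $D=D(\lambda)$. For every symmetric function
$f$,
\be\label{neutral}
\int J_\lambda f\,d\Omega_{\alpha D,D}=\alpha^{2D}\kappa_\lambda^2\,R_\lambda(f;0),
\ee
and the integral converges absolutely.
\end{proposition}

\begin{proof}
Keep $K=\alpha D$ and $L=D$ fixed, and change the Jack parameter to an irrational value
$\tilde\alpha=\alpha-\epsilon$. A tilde marks objects that depend on this parameter. The
total charge is now $D\epsilon$, and Proposition \ref{P3} gives
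\be\label{pre}
\int\tilde J_\lambda f\,d\tilde\Omega
=|\tilde\Omega|\;\widetilde{[D\epsilon]}_\lambda^{\,2}\;\tilde R_\lambda(f;D\epsilon).
\ee
We let $\epsilon\to0$ in each term.

\emph{The left side.} In a given sector, call an index $k$ \emph{neutral} if the first $k$
particles consist of $\alpha l$ of the $x$'s and $l$ of the $y$'s, for some $l\ge1$. Then
$k=(\alpha+1)l$ and $\tilde\Theta_k=l\epsilon$. The index $r$ is always neutral. For the
indices that are not neutral, $|\tilde\Theta_k|\ge1/2$ when $\epsilon$ is small.

The boxes of $\lambda$ with zero content are $(\alpha(j-1)+1,j)$, for $1\le j\le D$. Let
$k_0$ be the first neutral index. Setting $u_1=\dots=u_{k_0}=0$ leaves at most
$\alpha(D-1)$ of the $x$'s and $D-1$ of the $y$'s, so $\tilde J_\lambda$ vanishes by (F2).
Every monomial of $\tilde J_\lambda$ therefore contains one of $u_1,\dots,u_{k_0}$.
Uniformly for small $\epsilon$, including $\epsilon=0$,
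\be\label{vanish}
|\tilde J_\lambda|\le{\rm const}\cdot u_{k_0}u_r^{m-1}
={\rm const}\cdot\tau_{k_0}\cdots\tau_r\;\tau_r^{m-1}.
\ee
This supplies an extra power of $\tau_k$ at every neutral index in (\ref{sector}). Absolute
convergence follows, and by dominated convergence the left side of (\ref{pre}) tends to the
left side of (\ref{neutral}).

\emph{The mass.} At a neutral index $k=(\alpha+1)l$, put $\theta=l^2\epsilon^2/\tilde\alpha$.
The probability measure $\theta\tau_k^{\theta-1}d\tau_k$ on $[0,1]$ converges weakly to the
point mass at $0$. For $k=r$, the remaining range $\tau_r>1$ gives a bounded integral,
negligible against $1/\theta$. At the other indices, the powers of $\tau_k$ in
(\ref{sector}) converge in $L^1(0,1)$. Each neutral index thus produces a factor
$\alpha/(l\epsilon)^2$ and sets $\tau_k=0$.

Only the sectors with $D$ neutral indices contribute at order $\epsilon^{-2D}$. Such a
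sector is a sequence of $D$ blocks, each an arbitrary sector of the gas with $K=\alpha$ and
$L=1$. When all the neutral $\tau_k$ vanish, the exponential equals $1$ and $B$ factorizes
over the blocks. Consequently
\[ \epsilon^{2D}|\tilde\Omega|\longrightarrow\frac{(\alpha C_\alpha)^D}{D!^2}, \]
where $C_\alpha$ is the mass, modulo dilations, of the dilation-invariant measure
$e^{p_1/\alpha}d\Omega_{\alpha,1}$. We compute it by fixing $y=1$. First,
$C_1=\int_0^\infty(1+x)^{-2}dx=1$. Second, with $x_i=\tan^2\vartheta_i$,
\[
C_2=\iint_{0<x_1<x_2}\frac{(x_2-x_1)\,dx_1dx_2}{\sqrt{x_1x_2}\,(1+x_1)^2(1+x_2)^2}
=4\iint_{0<\vartheta_1<\vartheta_2<\pi/2}(\sin^2\vartheta_2-\sin^2\vartheta_1)\,d\vartheta_1d\vartheta_2=2 .
\]
So $C_\alpha=\alpha$ in both cases.

\emph{The remaining factors.} The box $(\alpha(j-1)+1,j)$ contributes $(D-j+1)\epsilon$ to
$\widetilde{[D\epsilon]}_\lambda$, so this product is asymptotic to
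$D!\,\epsilon^D\kappa_\lambda$. By (\ref{R}), $\tilde R_\lambda(f;D\epsilon)$ tends to
$R_\lambda(f;0)$. Multiplying the three limits on the right of (\ref{pre}) gives
(\ref{neutral}).
\end{proof}

\subsection{Final result}

Theorem \ref{T1} is the combination of Propositions \ref{P2} and \ref{P4}.

To prove Theorem \ref{T2}, set $\alpha=1$. Then
$\varphi_\lambda J_\lambda=\chi_\lambda s_\lambda$ and
$\kappa_\lambda^2=\prod_ia_i!^2b_i!^2$. Let $\Delta(x)=\prod_{i<j}(x_i-x_j)$. For
$K=L=D(\lambda)$, the Berele--Regev factorization \cite{BR} and Cauchy's determinant read
\[
s_\lambda=\frac{\det(x_i^{a_j})\det(y_i^{b_j})}{\Delta(x)\Delta(y)}\prod_{i,j}(x_i+y_j),\qquad
\det\Big(\frac1{x_i+y_j}\Big)=\frac{\Delta(x)\Delta(y)}{\prod_{i,j}(x_i+y_j)} .
\]
Together they give
\[
s_\lambda\,d\Omega_{D,D}=\det(x_i^{a_j})\det\Big(\frac1{x_i+y_j}\Big)\det(y_i^{b_j})
\prod_ie^{-x_i-y_i}dx_i\,dy_i .
\]
We also have $\sum_\mu g_\mu p_\mu/z_\mu=\prod_iH(x_i)/H(-y_i)$. Applying Andr\'eief's
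integration formula, first to the $x$'s and then to the $y$'s, turns (\ref{main}) into
(\ref{det}) with
\be\label{Fint}
F_{ab}=\frac1{a!^2b!^2}\int_0^\infty\!\!\int_0^\infty\frac{x^ay^b}{x+y}\,
\frac{H(x)}{H(-y)}\,e^{-x-y}\,dx\,dy .
\ee
The series for $F_{ab}$ follows from
$\iint x^ky^l(x+y)^{-1}e^{-x-y}dx\,dy=k!\,l!/(k+l+1)$.

Finally, take $g_1=0$ and $g_q=tz^q$ for $q\ge2$. Then
$H(x)=\sum_k\delta_k(t)(zx)^k/k!$, and replacing $t$ by $-t$ inverts $H$. This gives
(\ref{derange}), and Proposition \ref{P1} completes the proof. \hfill$\square$

\subsection{Large orders}

We now prove Theorem \ref{T3}. Since the gas is neutral,
$d\Omega_{\alpha D,D}=e^{-p_1/\alpha}(dp_1/p_1)\,d\hat\Omega$, where $\hat\Omega$ is a
measure on the simplex $p_1=1$. In a sector,
$d\hat\Omega=B\prod_{k<r}\tau_k^{\Theta_k^2/\alpha-1}d\tau_k$. Radial integration gives
\be\label{radial}
\int J_\lambda p_\mu\,d\Omega_{\alpha D,D}=\alpha^{m+n}(m+n-1)!\int J_\lambda p_\mu\,d\hat\Omega .
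\ee

The measure $|J_\lambda|d\hat\Omega$ is finite by (\ref{vanish}). On the simplex we have
$|p_q|\le u_r^{q-1}$. Since $V\le n/2$, this gives $|p_\mu|\le u_r^{n/2}$, so the region
$u_r\le3/4$ contributes an exponentially small amount. As $y_j\le1/\alpha$, what remains is
the corner $x_K=1-s$ with $s<1/4$ and, only when $\alpha=1$, the corresponding corner for
$y_L$.

Consider the first corner. There $\Theta_{r-1}=-1$, and $\tau_{r-1}$ is comparable to $s$.
If $\lambda\ne(m)$, then $J_\lambda$ vanishes when $x_K$ is the only nonzero variable, by
(F2). So (\ref{vanish}) holds with $k_0$ replaced by $\min(k_0,r-1)$. The integrals over
$\tau_1,\dots,\tau_{r-2}$ then converge, and the contribution is at most a constant times
\[ \int_0^{1/4}s^{1/\alpha}e^{-{\rm const}\cdot ns}\,ds=O(n^{-1-1/\alpha}). \]

For $\lambda=(m)$ we have $D=1$ and $\kappa_\lambda=\alpha^{m-1}(m-1)!$. Evaluating
(\ref{phi}) at a single variable shows that
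$\varphi_\lambda(\omega)J_\lambda=1+O(s)$. If $\alpha=1$, then $d\hat\Omega=ds$. If
$\alpha=2$, put $x_1=sv$ and $y=s(1-v)/2$, with $0<v<1$. Then
\[
d\hat\Omega=\big(1+O(s)\big)\,s^{-1/2}ds\,\frac{(1-v)\,dv}{\sqrt v\,(1+v)^2},\qquad
\int_0^1\frac{(1-v)\,dv}{\sqrt v\,(1+v)^2}=\Big[\frac{2\sqrt v}{1+v}\Big]_0^1=1 .
\]
In both cases $|p_q-(1-s)^q|\le s^q\le2s^2(1-s)^q$ for $q\ge2$. Therefore
\[ |p_\mu-(1-s)^n|\le(1-s)^n\big(e^{ns^2}-1\big)\le ns^2e^{-3ns/4}. \]
It follows that this corner contributes
$\Gamma(1/\alpha)n^{-1/\alpha}+O(n^{-1-1/\alpha})$ to
$\int\varphi_\lambda J_\lambda p_\mu\,d\hat\Omega$, uniformly in $\mu$.

When $\alpha=1$, exchanging $x$ and $y$ maps the first corner to the second. It conjugates
$\lambda$, which multiplies $\varphi_\lambda(\omega)$ by $(-1)^{m-\ell(\omega)}$, and it
multiplies $p_\mu$ by $(-1)^d$. Under the parity condition, the two corners contribute
equally to (\ref{main}). The number of contributing corners is thus $2/\alpha$, and
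(\ref{main}) and (\ref{radial}) yield (\ref{asy}).

It remains to sum over $\mu$. Let $A_d(t)=\sum t^Vn!/z_\mu$, where $\mu$ has no part $1$
and $n-V=d$. By Lagrange inversion, $A_d(t)/(d+1)!$ is the coefficient of $w^{d+1}$ in the
solution $Y(w)$ of
\[ Y=w+t\big(-\ln(1-Y)-Y\big). \]
For $t>0$, the right side is aperiodic and has nonnegative coefficients. Its
$Y$-derivative equals $1$ at $Y=1/(1+t)$, where $w=\zeta(t):=1+t\ln\frac t{1+t}$ and the
second derivative is $(1+t)^2/t$. The smooth implicit-function theorem of singularity
analysis \cite[Theorem VII.3]{FS} gives
\[ A_d(t)\sim\frac{d!\,\sqrt t}{(1+t)\sqrt{2\pi\zeta(t)\,d}}\;\zeta(t)^{-d}. \]

Now choose $\mu$ at random with weight $n!/z_\mu$. The generating function of $V$ is
$A_d(t)/A_d(1)$, so Chernoff's bound shows that $V/d\to-\zeta'(1)/\zeta(1)$ in
probability. Equivalently, $n/d\to1/(2\zeta)$, with $\zeta=\zeta(1)$. Since $d<n\le2d$, we
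may replace $n^{m-1-1/\alpha}$ by $(d/2\zeta)^{m-1-1/\alpha}$ when summing (\ref{asy}).
This proves (\ref{total}). \hfill$\square$

\section{Comparisons with other results}

\subsection{Other enumerations and integrals}

For $m=1$ and $\alpha=1$, Theorem \ref{T1} reduces to Boccara's formula \cite{Boccara},
\[
\xi_1(\mu;(1))=\frac{n!}{z_\mu}\int_0^1\prod_i\big(u^{\mu_i}-(u-1)^{\mu_i}\big)\,du .
\]
For $\alpha=2$ it gives the counterpart with time-reversal symmetry,
\[
\xi_2(\mu;(1))=\frac{2^{d-1}n!}{z_\mu}\iint_{0<x_1<x_2}
\frac{(x_2-x_1)\prod_i\big(x_1^{\mu_i}+x_2^{\mu_i}-2(-1)^{\mu_i}\big)}
{\sqrt{x_1x_2}\,(1+x_1)^2(1+x_2)^2\,(x_1+x_2+2)^n}\,dx_1dx_2 .
\]
These are the numbers of conductance diagrams, which were treated by recurrence in
\cite{MHBH}. For $m=2$ and $\omega=(2)$, the right side of (\ref{det}) is $F_{10}-F_{01}$.
With (\ref{derange}), its coefficients of $z^4t$, $z^5t^2$ and $z^6t^3$ are $8$, $28$ and
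$21$, in agreement with the maps counted in \cite{maps}.

The measure $\Omega_{2,1}$ resembles the one in the supersymmetric solution of chaotic
scattering \cite{VWZ}, and a correspondence between encounters and the sigma model was
found in \cite{MHBHA}. For $\alpha=1$, related integrals of Schur functions against a
Cauchy determinant occur in \cite{BO}. Selberg integrals were connected with Jack
polynomials in two sets of variables in \cite{DL}.

\subsection{Primitive factorizations}

Let ${\rm pr}_d(\pi)$ be the number of ways to write $\pi=(s_1t_1)\cdots(s_dt_d)$ with
$s_j<t_j$ and $t_1\le\dots\le t_d$. It is known \cite{MN} that
\be\label{MN}
\sum_d{\rm pr}_d(\pi)(-z)^d=\sum_{\lambda\vdash m}\frac{\chi_\lambda(\pi)\dim\lambda}{m!}
\prod_{\text{boxes}}\frac1{1+cz}.
\ee
The conjecture of \cite{source}, written for a single permutation, is
\be\label{conj} \sum_V(-1)^V\,\Xi(m,m+V+d,V;\pi)=(-1)^d\,{\rm pr}_d(\pi). \ee
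Once the diagrams have been identified, this signed identity can also be extracted from
\cite{BK1} or \cite{maps}. We show that it is one specialization of Theorem \ref{T2}.

Take $g_1=0$ and $g_q=-z^{q-1}$ for $q\ge2$, so that $g_\mu=(-1)^Vz^d$. As formal series in
$z$, the functions $\phi(x)=e^{-x}H(x)$ and $\psi(y)=e^{-y}/H(-y)$ satisfy
\[ (1-zx)\phi'=-\phi,\qquad(1+zy)\psi'=-\psi . \]
Let $I_{ab}=a!^2b!^2F_{ab}$ be the integral in (\ref{Fint}). Integration by parts in one
variable gives
\[
I_{a+1,b}+I_{a,b+1}=\int_0^\infty x^a\phi\,dx\int_0^\infty y^b\psi\,dy
=\frac{a!\,b!}{\prod_{c=-b-1}^{a+1}(1+cz)} .
\]
The vector field $\big(x(1-zx),\,y(1+zy)\big)\,x^ay^b\phi\psi/(x+y)$ has no flux through
the boundary of the quadrant. Integrating its divergence gives
\[ (a+b+1)I_{ab}=\big(1+(a+1)z\big)I_{a+1,b}+\big(1-(b+1)z\big)I_{a,b+1}. \]
In terms of $I^*_{ab}=I_{ab}\prod_{c=-b}^a(1+cz)$, the two relations imply
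\[ (a+b+1)I^*_{ab}=a!\,b!+z\big((b+1)I^*_{a+1,b}-(a+1)I^*_{a,b+1}\big). \]
This determines the $I^*_{ab}$ order by order in $z$, and the constants $a!\,b!/(a+b+1)$
satisfy it. Hence
\be\label{Fprod} F_{ab}=\frac1{a!\,b!\,(a+b+1)}\prod_{c=-b}^a\frac1{1+cz}. \ee
The products over $c$ factor out of the rows and columns of $\det(F_{a_ib_j})$, and
together they run over the contents of $\lambda$. The determinant that remains is
$\dim\lambda/m!$, by Giambelli's formula. So (\ref{det}) equals (\ref{MN}), which proves
(\ref{conj}).

By (\ref{MN}), the signed sum (\ref{conj}) grows at most exponentially with $d$. By
(\ref{total}), the number of diagrams that it contains grows factorially.

\subsection{RMT}

The sum over channels derived in \cite{source} gives the diagrams of permutation $\pi$ the
weight $\sum N_1^{\ell(\rho_1)}N_2^{\ell(\rho_2)}$. Here the sum is over
$\rho_1\pi\rho_2=c_m$, and $\ell$ counts cycles. This is a convolution with the matrices
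$G$ of Proposition \ref{P2} at $M=N_1$ and $M=N_2$. Only the hooks $(a|b)$ have
$\chi_\lambda(c_m)\ne0$, with value $(-1)^b$. If a link has weight $1/N$ and an encounter
of size $q$ has an arbitrary weight $N^qg_q$, the semiclassical series is therefore
\[ \mathcal M_m=\frac1{N^m}\sum_{a+b=m-1}(-1)^b\,[N_1]_{(a|b)}[N_2]_{(a|b)}\,F_{ab}. \]
For the physical weight $-N$ we may use (\ref{Fprod}) with $z=1/N$. This gives
\[
\mathcal M_m=\frac1{m!}\sum_{a+b=m-1}(-1)^b\binom{m-1}b\frac{[N_1]_{(a|b)}[N_2]_{(a|b)}}{[N]_{(a|b)}},
\]
which is the RMT prediction quoted in \cite{source}, for all $m$, $N_1$ and $N_2$.

\section{Conclusions}

We have solved the factorization problem left open in \cite{source}, refined it by the
sizes of the encounters, and extended the solution to systems with time-reversal symmetry.
The skew characters of the matrix model are replaced by integrals over a neutral gas with
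at most $(\alpha+1)\sqrt m$ particles. Since diagrams are counted separately for each list
of encounter sizes, the formulas apply to any rules in which the weight of an encounter
depends only on its size.

These results are combinatorial, and they do not address the dynamical assumptions behind
the diagrammatic rules. We do not know whether the integrals for $\alpha=2$ have an
evaluation as simple as (\ref{det}). A bijective proof of (\ref{det}) is also missing, as
is a version of Theorem \ref{T3} in which $m$ grows with $d$.

\end{document}
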